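\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\isom{\mathrm{Is}}
\def\F{\mathscr{F}}
\def\C{\mathscr{C}}
\def\se{\subseteq}
\def\p{\partial}
\def\d{\,\mathrm{d}}
\def\epsi{\varepsilon}

\begin{document}

\title[Superrigidity and least displacement]{Superrigidity for irreducible lattices\\ and least displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Monod's superrigidity theorems for irreducible lattices in products acting on CAT(0) spaces, both at infinity and for reduced actions on arbitrary complete spaces. The splitting theorem of the original proof, and the harmonic maps of Gelander--Karlsson--Margulis, are replaced by an elementary observation on commuting isometries. No countability assumption is made on the groups, and Hilbert spaces need no separate treatment. An appendix covers square-integrable weakly cocompact lattices.
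\end{abstract}
\maketitle

\section{Introduction}

\subsection{Superrigidity}
By Margulis' theorem~\cite{Margulis}, the unbounded Zariski-dense representations of an irreducible higher rank lattice in adjoint simple groups come from the ambient group. Monod~\cite{Monod} discovered that, when the ambient group is a product, neither it nor the target has to be algebraic. This note gives a simpler proof of his result, which has two forms (Theorems~2 and~6 in~\cite{Monod}).

Throughout, $G=G_1\times\cdots\times G_n$ is a product of locally compact groups and $g_i$ is the $i$th coordinate of $g\in G$. A lattice $\Gamma<G$ is \emph{irreducible} if it has dense image in every $G_i$. The first form concerns the boundary of a proper space.

\begin{thm}[Monod]\label{thm_boundary}
Suppose that an irreducible uniform lattice $\Gamma<G$ acts isometrically on a proper CAT(0) space $X$ and fixes no point of $X$. Then $\Gamma$ preserves a non-empty closed set $\C\se\p X$ on which it acts through a continuous action of one of the factors $G_i$.
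\end{thm}

In the second form, the space need not be proper and the action extends on $X$ itself. We give $\isom(X)$ the topology of pointwise convergence (see Remark~\ref{rem_closed}); a homomorphism to $\isom(X)$ is then continuous exactly when the corresponding action is.

\begin{defi}
An isometric $\Gamma$-action on $X$ is \emph{reduced} if no unbounded closed convex set $C\se X$, other than $X$, lies at finite Hausdorff distance from each of its translates $\gamma C$.
\end{defi}

\begin{thm}[Monod]\label{thm_reduced}
Let $\Gamma<G$ be an irreducible uniform lattice and $X$ a complete CAT(0) space which is not isometric to any ${\bf R}^d$. Suppose that $\tau:\Gamma\to\isom(X)$ is a reduced action with unbounded orbits.

Then $\tau$ is the restriction of a continuous homomorphism $\widetilde\tau:G\to\isom(X)$. Moreover, $\widetilde\tau$ factors through some $G_i$ and ranges in any closed subgroup $H<\isom(X)$ containing $\tau(\Gamma)$.
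\end{thm}

Both statements are proved in~\cite{Monod} for $\sigma$-compact groups; we shall not need this restriction. We also recover Theorem~7 of~\cite{Monod}, whose terminology is recalled in the appendix.

\begin{thm}[Monod]\label{thm_non_uniform}
For $G$ $\sigma$-compact, ``uniform'' can be replaced by ``square-integrable and weakly cocompact'' in Theorems~\ref{thm_boundary} and~\ref{thm_reduced}.
\end{thm}

\subsection{Least displacement}
Let $G$ act isometrically on a complete CAT(0) space $Y$. View the factors as subgroups of $G$ and put $S=G_1\cup\cdots\cup G_n$. For $y\in Y$ and $g\in G$, write
$$\ell_y(g)=d(gy,y),\qquad D(y)=\big\{y'\in Y:\ \ell_{y'}(s)\leq\ell_y(s)\ \text{ for all } s\in S\big\}.$$
The closed convex hull of a set $A$ is denoted by $[A]$. Here is all that we need to know about actions of products.

\begin{prop}\label{prop_least}
If $D(f_0)$ is bounded for some $f_0\in Y$, then there is $f\in Y$ such that
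$$\ell_z(b)=\ell_f(b)\qquad\text{for all } z\in[G_if],\ b\in G_j,\ i\neq j.$$
\end{prop}

The point $f$ is any point of $D(f_0)$ whose displacement function is minimal for the pointwise order on $S$.

\subsection{Comments}
\textbf{Related results.} We know of two earlier proofs. Both work in the space $Y$ of square-integrable equivariant maps $G\to X$, and so does ours.

Monod proves that an invariant subspace of $Y$ splits equivariantly as a product. This requires a study of the family of minimal $G_i$-invariant convex sets, of the holonomy of the projections between them, and of the action that the other factors induce on each of them. He also needs barycentres, a description of the geodesics and flat rectangles of $Y$, a reduction to second countable groups, and an additional argument when $X$ is a Hilbert space.

The closest work is that of Gelander, Karlsson and Margulis~\cite{GKM}, who showed that one good element of $Y$ can do the job of the splitting. They introduce a weighted energy along a factor and prove that it attains its infimum, using the linear growth of displacement functions and uniform convexity estimates. They then exploit the parallelism of the minimisers, first for $n=2$. Their version of Theorem~\ref{thm_reduced} assumes that $X$ has no non-trivial Clifford translation, and that $G$ is compactly generated or that the action satisfies an extra condition~\cite[1.1, 1.2]{GKM}. On the other hand, it applies to all uniformly convex Busemann spaces, which our argument does not.

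Below there is no splitting and no energy. Proposition~\ref{prop_least} is proved in two paragraphs and treats all factors at once. As nothing is integrated in it, there is no weight to choose and no condition on the size of $G$. At the end, one compact operator accounts for Clifford translations and for Hilbert spaces together.

Margulis' theorem for uniform lattices in products is derived from Theorem~\ref{thm_boundary} in~\cite[6.2--6.3]{Monod}; see~\cite{CM} for consequences of Theorem~\ref{thm_reduced}. For linear, algebraic and median targets, see respectively~\cite{Shalom,BFGM}, \cite{BF} and~\cite{ChM}.

\medskip

\textbf{On the use of previous work.} No result of~\cite{Monod} or~\cite{GKM} is assumed, but several of their ideas are kept. Inducing, applying ergodicity to pointwise distances and then evaluating is Monod's scheme, itself modelled on Shalom's~\cite{Shalom}. The two classical facts on displacement used in Section~\ref{sec_least} appear in the proof of~\cite[Proposition~35]{Monod}. Lemmas~\ref{lem_nested}, \ref{lem_reduced}, \ref{lem_bounded} and~\ref{lem_cont} have counterparts in \cite[14, 63, 53, 56]{Monod} and \cite[2.2, 2.8, 3.3, 4.2]{GKM}; in particular, the double integral in Lemma~\ref{lem_bounded} comes from~\cite[Lemma~54]{Monod}. The compact operator is the usual one from the proof of the Peter--Weyl theorem. The use of a spectral gap in the appendix follows~\cite[III.1]{Margulis} and~\cite[Appendix~B]{Monod}.

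\section{Informal Outline}

Take a map $f\in Y$ of least displacement and let $Z=[G_if]$. An element $b$ of another factor moves all points of $Z$ by the same amount. The quadrilateral inequality then forces the function $g\mapsto d(z(g),z'(g))$ to be $b$-invariant for all $z,z'\in Z$, so it is constant by irreducibility. Thus evaluation at any $g\in G$ embeds the $G_i$-space $Z$ isometrically in $X$.

Evaluation at $e$ is $\Gamma$-equivariant up to bounded errors. These errors are invisible at infinity, which gives Theorem~\ref{thm_boundary}. For a reduced action the evaluations are onto and the errors are Clifford translations. Either they vanish and the action extends, or they produce a finite-dimensional flat which fills $X$.

\section{Geometric Preliminaries}

\subsection{}
A complete metric space $X$ is CAT(0) if and only if any $x,x'\in X$ admit a point $m$, necessarily their midpoint, with
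\begin{equation}\label{eq_CN}
2d^2(m,y)\ \leq\ d^2(x,y)+d^2(x',y)-\tfrac12d^2(x,x')\qquad(\forall\,y\in X).
\end{equation}
We use the following textbook facts about such spaces~\cite[II.2.2, II.2.4, II.2.8, II.6.15]{BH}. The metric is convex, and hence so is the displacement function of an isometry. The nearest point projection to a non-empty closed convex set is $1$-Lipschitz. A group of isometries with bounded orbits has a fixed point. Finally, the \emph{Clifford translations}, that is, the isometries with constant displacement, form a real Hilbert space whose addition is composition and whose norm is the displacement.

If $m,m'$ are the midpoints of $[x,x']$ and $[y,y']$, then Reshetnyak's quadrilateral inequality (see~\cite[\S2.1]{KS}) reads
\begin{equation}\label{eq_quad}
\big(d(x,x')-d(y,y')\big)^2\ \leq\ 2d^2(x,y)+2d^2(x',y')-4d^2(m,m').
\end{equation}
Indeed, three applications of~\eqref{eq_CN} bound $4d^2(m,m')$ by
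$$d^2(x,y)+d^2(x',y')+d^2(x,y')+d^2(x',y)-d^2(x,x')-d^2(y,y'),$$
and $d^2(x,y')+d^2(x',y)\leq d^2(x,y)+d^2(x',y')+2d(x,x')d(y,y')$. In the plane, the latter is the Cauchy--Schwarz inequality. It follows in $X$ because there is a plane quadrilateral with the same side lengths and no shorter diagonals~\cite[II.1.11]{BH}.

\begin{lemma}\label{lem_nested}
In a complete CAT(0) space, any chain of non-empty bounded closed convex sets has a common point.
\end{lemma}

\begin{proof}
Fix a point $y$. For $C$ in the chain, let $y_C$ be its projection to $C$ and $r_C=d(y,y_C)$. If $C'\se C$, then the midpoint of $y_C,y_{C'}$ is in $C$, so~\eqref{eq_CN} gives $d^2(y_C,y_{C'})\leq2(r_{C'}^2-r_C^2)$. As $C$ decreases, $r_C$ increases to a finite limit. Hence $(y_C)$ is a Cauchy net, and its limit lies in every $C$.
\end{proof}

\subsection{}
Following~\cite{Monod}, an isometric action of the discrete group $\Gamma$ is \emph{evanescent} if there is an unbounded set on which each $\gamma\in\Gamma$ has bounded displacement.

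\begin{lemma}\label{lem_reduced}
A reduced action with unbounded orbits on a complete CAT(0) space $X$ is not evanescent.
\end{lemma}

\begin{proof}
Suppose that each $\gamma$ has bounded displacement on the unbounded set $T$, hence on $[T]$. Since the action is reduced, $[T]=X$, and therefore $X$ has no unbounded closed convex subset besides itself.

Let $\delta$ be the displacement function of some $\gamma$, let $x\in X$ and $0<\epsi<1$. The closed convex set $\{\delta\leq\delta(x)+\epsi\sup\delta\}$ contains, for every $y\in X$, the point of $[x,y]$ at distance $\epsi d(x,y)$ from $x$. It is thus unbounded and equals $X$. As $x$ and $\epsi$ are arbitrary, $\delta$ is constant. So $\Gamma$ acts by Clifford translations, not all trivial, and $X$ contains a line. Half of this line is an unbounded closed convex proper subset, a contradiction.
\end{proof}

\section{Points of Least Displacement}\label{sec_least}

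\begin{proof}[Proof of Proposition~\ref{prop_least}]
The sets $D(y)$ with $y\in D(f_0)$ are non-empty, bounded, closed and convex, and $y'\in D(y)$ implies $D(y')\se D(y)$. By Lemma~\ref{lem_nested} and Zorn's lemma, one of them, say $D(f)$, is minimal. This means that $\ell_y=\ell_f$ on $S$ for every $y\in D(f)$.

Fix $i$. For $b\in G_j$ with $j\neq i$, the function $y\mapsto\ell_y(b)$ is continuous, convex and $G_i$-invariant; on any set $[G_iy]$ it is therefore at most $\ell_y(b)$. Given $z\in[G_if]$, let $p$ be the projection of $f$ to $[G_iz]$. Then
$$\ell_p\ \leq\ \ell_z\ \leq\ \ell_f\qquad\text{on $G_j$, for all } j\neq i.$$
We also have $\ell_p\leq\ell_f$ on $G_i$, because the projection is $1$-Lipschitz and commutes with $G_i$. Thus $p\in D(f)$, and all these inequalities are equalities.
\end{proof}

\section{Induction}

Let $\Gamma<G$ be an irreducible uniform lattice acting isometrically on a complete CAT(0) space $X$, and fix $x_0\in X$. On $G$, ``almost everywhere'' is meant on each compact set, and Fubini's theorem is the one for Radon products~\cite[7.27]{Folland}.

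\subsection{}\label{sec_ind}
Choose a relatively compact Borel set $\F$ with $G=\bigsqcup_{\gamma\in\Gamma}\F\gamma$. Since it has a lattice, $G$ is unimodular; normalise the Haar measure by $|\F|=1$. Let $Y$ consist of the maps $f:G\to X$, up to null sets, such that
$$f(g\gamma^{-1})=\gamma f(g)\qquad(g\in G,\ \gamma\in\Gamma),$$
$f|_\F$ is Borel with separable range, and $d(f(\cdot),x_0)\in L^2(\F)$. Put
$$d^2(f,f')=\int_{G/\Gamma}d^2(f(g),f'(g))\d g,\qquad (hf)(g)=f(h^{-1}g).$$
The space $Y$ is complete by the Riesz--Fischer argument. Integrating~\eqref{eq_CN} shows that it is CAT(0), with midpoints taken pointwise.

Let $f_0\in Y$ be the map equal to $x_0$ on $\F$. It takes finitely many values on any compact set, so that
\begin{equation}\label{eq_loc}
\ell_{f_0}(h)=d(hf_0,f_0)\ \text{ is bounded on compact subsets of } G.
\end{equation}
Since the measure on $G/\Gamma$ is invariant, it follows that $G$ preserves $Y$ and acts on it by isometries.

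\begin{lemma}\label{lem_bounded}
If the $\Gamma$-action on $X$ is not evanescent, then $D(f_0)$ is bounded.
\end{lemma}

\begin{proof}
Let $f\in D(f_0)$ and $\gamma\in\Gamma$, and let $Q$ be the closure of $\F\gamma^{-1}\F^{-1}$. Substituting $g\gamma^{-1}=hk$ gives
\begin{multline}\label{eq_double}
\int_\F\int_\F d^2(\gamma f(g),f(k))\d g\d k\\
\leq\ \int_Q\int_\F d^2(f(hk),f(k))\d k\d h\ =\ \int_Q\ell_f(h)^2\d h\ \leq\ c_\gamma^2.
\end{multline}
Here $c_\gamma$ is independent of $f$, by~\eqref{eq_loc} and $\ell_f(h)\leq\sum_i\ell_{f_0}(h_i)$. The case $\gamma=e$ provides a value $x_f$ of $f$ with $\int_\F d^2(f(g),x_f)\d g\leq c_e^2$. Taking norms in $L^2(\F\times\F)$ in
$$d(\gamma x_f,x_f)\ \leq\ d(\gamma x_f,\gamma f(g))+d(\gamma f(g),f(k))+d(f(k),x_f),$$
we find $d(\gamma x_f,x_f)\leq c_\gamma+2c_e$ for all $\gamma$. By assumption, the points $x_f$ must then form a bounded set. Finally, $d(f,f_0)\leq c_e+d(x_f,x_0)$.
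\end{proof}

\subsection{}\label{sec_erg}
We need two facts from measure theory. The first is ergodicity: \emph{a function $u\in L^2(G/\Gamma)$ invariant under all $G_j$ with $j\neq i$ is constant.} Indeed, $u$ is a limit of convolutions $\varphi*u$ with $\varphi\in C_c(G)$. These are continuous functions of $g_i$ alone and are right invariant under the dense image of $\Gamma$, so they are constant. The second is the following.

\begin{lemma}\label{lem_cont}
Let $z\in Y$. Suppose that for each $s\in S$ we have $d(z(sg),z(g))=\ell_z(s)$ for almost all $g$. Then $z$ has a continuous representative.
\end{lemma}

\begin{proof}
Let $\epsi>0$. By separability, there is a Borel set $B\se\F$ of positive measure such that $z(B)$ has diameter at most $\epsi$. For $s\in S$ close to $e$, the set $B\cap s^{-1}B$ has positive measure, and so $\ell_z(s)\leq\epsi$. Moving one coordinate at a time, we obtain a relatively compact open neighbourhood $U$ of $e$ such that each $h\in UU^{-1}$ satisfies $d(z(hk),z(k))\leq n\epsi$ for almost all $k$. By Fubini's theorem, the essential range $R(Ug)$ of $z$ on $Ug$ has diameter at most $n\epsi$, for every $g\in G$.

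Since $X$ is complete and $\epsi$ is arbitrary, the non-empty closed sets $R(O)$, where $O$ runs over the relatively compact open neighbourhoods of $g$, have a unique common point $\bar z(g)$. On $Ug$, all values of $\bar z$ and almost all values of $z$ lie in $R(Ug)$. Hence $\bar z$ is continuous and equals $z$ almost everywhere.
\end{proof}

\section{Superrigidity}

\subsection{}
We keep the setting of the previous section. Both theorems will be read off from one statement.

\begin{thm}\label{thm_key}
Suppose that the $\Gamma$-action on $X$ has unbounded orbits and is not evanescent. Then there are an index $i$, an unbounded complete CAT(0) space $Z$ with a continuous isometric $G_i$-action, and isometric embeddings $\psi_g:Z\to X$ for $g\in G$, such that:

\smallskip
\noindent(i) $\psi_g(z)$ is continuous in $g$ for every $z\in Z$.

\noindent(ii) $\psi_{g\gamma^{-1}}=\gamma\psi_g$ and $\psi_{ag}=\psi_ga^{-1}$ for $\gamma\in\Gamma$ and $a\in G_i$.

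\noindent(iii) For $b\in G_j$ with $j\neq i$, the distance $\ell(b)=d(\psi_{bg}(z),\psi_g(z))$ depends neither on $g$ nor on $z$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_bounded}, we can choose $f\in Y$ as in Proposition~\ref{prop_least}. Put $Z_i=[G_if]$ for every $i$. Let $z,z'\in Z_i$, with midpoint $m$, and let $u(g)=d(z(g),z'(g))$. For $b\in G_j$ with $j\neq i$, apply~\eqref{eq_quad} to the segments $[z(g),z'(g)]$ and $[z(bg),z'(bg)]$ and integrate:
$$\int_{G/\Gamma}\big(u(g)-u(bg)\big)^2\d g\ \leq\ 2\ell_z(b)^2+2\ell_{z'}(b)^2-4\ell_m(b)^2\ =\ 0.$$
By ergodicity $u$ is constant, that is,
\begin{equation}\label{eq_isom}
d(z(g),z'(g))=d(z,z')\quad\text{a.e.}\qquad(z,z'\in Z_i).
\end{equation}
Next, the set of $z\in Y$ with $d(z(bg),z(g))\leq\ell_f(b)$ a.e.\ is closed, convex and $G_i$-invariant. It contains $f$, by~\eqref{eq_isom} for the pair $b^{-1}f,f\in Z_j$, and so it contains $Z_i$. For $z\in Z_i$ the left hand side has $L^2$-norm $\ell_z(b)=\ell_f(b)$, whence
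\begin{equation}\label{eq_transl}
d(z(bg),z(g))=\ell_f(b)\quad\text{a.e.}\qquad(z\in Z_i,\ b\in G_j,\ j\neq i).
\end{equation}

Lemma~\ref{lem_cont} now applies to every $z\in Z_i$: use~\eqref{eq_isom} for $s\in G_i$ and~\eqref{eq_transl} for the other factors. For the continuous representatives, equivariance, \eqref{eq_isom} and~\eqref{eq_transl} hold everywhere. Thus the maps $\psi_g(z)=z(g)$ are isometric on $Z_i$ and satisfy (i)--(iii). The $G_i$-action on $Z_i$ is continuous because $d(az,z)=d(z(a^{-1}),z(e))$.

Finally, $d(\gamma f(e),f(e))=d(f(\gamma^{-1}),f(e))\leq\sum_i\ell_f(\gamma_i)$ is unbounded over $\gamma\in\Gamma$. So some $Z_i$ is unbounded, and we take it for $Z$.
\end{proof}

Let $\gamma\in\Gamma$, $g\in G$ and $h=g\gamma^{-1}g^{-1}$. Then $\gamma\psi_g=\psi_{hg}$, so (ii) and~(iii) give
\begin{equation}\label{eq_error}
d\big(\gamma\psi_g(z),\,\psi_g(g_i\gamma_ig_i^{-1}z)\big)\ \leq\ \sum_{j\neq i}\ell(h_j)\qquad(\forall\,z\in Z).
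\end{equation}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm_boundary}]
Suppose that each $\gamma$ has bounded displacement on an unbounded set $T$. As $X$ is proper, $T$ accumulates at some $\xi\in\p X$. This point is fixed by $\Gamma$, and $\C=\{\xi\}$ will do.

Otherwise Theorem~\ref{thm_key} applies, the orbits being unbounded for lack of a fixed point. The map $\psi_e$ identifies $Z$ with an unbounded closed convex subset of the proper space $X$, and thus $\p Z$ with a non-empty closed set $\C\se\p X$. The continuous $G_i$-action on $Z$ induces a continuous action on $\C$. For any ray $r$ in $Z$, the rays $\gamma\psi_e(r)$ and $\psi_e(\gamma_ir)$ are asymptotic by~\eqref{eq_error}. Hence $\gamma$ preserves $\C$ and acts on it as $\gamma_i$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm_reduced}]
Theorem~\ref{thm_key} applies by Lemma~\ref{lem_reduced}. If an unbounded closed convex set $C\se Z$ is at finite Hausdorff distance from each of its $G_i$-translates, then~\eqref{eq_error} shows that $\psi_g(C)$ has the same property for $\Gamma$. Since the action is reduced, such a set satisfies
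\begin{equation}\label{eq_onto}
\psi_g(C)=X\qquad(\forall\,g\in G).
\end{equation}
Taking $C=Z$, we see that every $\psi_g$ is bijective.

If $\ell$ vanishes on all $G_j$ with $j\neq i$, then~\eqref{eq_error} gives $\gamma\psi_e=\psi_e\gamma_i$. Hence $\widetilde\tau(g)=\psi_eg_i\psi_e^{-1}$ is a continuous extension of $\tau$. It ranges in the closure of $\tau(\Gamma)$ because $\Gamma$ has dense image in $G_i$, and we are done.

Suppose instead that $\ell(b)>0$ for some $b\in G_j$, $j\neq i$. Let $V$ be the Hilbert space of Clifford translations of $Z$, on which $G_i$ acts orthogonally by conjugation. By~(iii),
$$v(g)=\psi_g^{-1}\psi_{bg}$$
is an element of $V$ of norm $\ell(b)$. By~(ii), $v(g\gamma^{-1})=v(g)$ and $v(ag)=av(g)a^{-1}$ for $\gamma\in\Gamma$, $a\in G_i$. By~(i), $v$ is continuous: for any $z\in Z$, the quantity $\|v(g)-v(k)\|=d\big(\psi_{bg}(z),\psi_g(v(k)z)\big)$ tends to zero as $g\to k$. Therefore
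$$\langle Pw,w\rangle=\int_{G/\Gamma}\langle w,v(g)\rangle^2\d g\qquad(w\in V)$$
defines a non-zero positive operator $P$ commuting with $G_i$. Its trace is at most $\ell(b)^2$ by Bessel's inequality, so it is compact. It thus has a finite-dimensional eigenspace $W\neq0$, which is $G_i$-invariant.

An orbit $C=Wz$ is isometric to $W$, hence unbounded, closed and convex. For $a\in G_i$, the set $aC=W(az)$ is within Hausdorff distance $d(az,z)$ of $C$. By~\eqref{eq_onto}, $X$ is isometric to $W\cong{\bf R}^d$, which was excluded.
\end{proof}

\begin{rem}\label{rem_closed}
For non-proper $X$, a subgroup $H<\isom(X)$ is called closed in~\cite[3.5]{Monod} when its orbits are closed. For such $H$, Theorem~\ref{thm_reduced} gives $\widetilde\tau(G)x\se Hx$ for all $x$. To obtain $\widetilde\tau(G)\se H$, closed orbits are not enough, which is why we use pointwise convergence.

For example, let $L=\mathbf{SL}_2({\bf Q}_p)$, $K=\mathbf{SL}_2({\bf Z}_p)$ and $G_2=\mathbf{SL}_2({\bf Q}_q)$, and let $G_1=L*_K(K\times{\bf Z})$ with $K$ open. Pull back an irreducible uniform lattice of $L\times G_2$ along the retraction $G_1\to L$. The resulting lattice $\Gamma$ is edge-transitive on the Bass--Serre tree of $G_1$. This action is reduced, since every half-tree contains a translate of any other, and $H=\tau(\Gamma)$ has closed orbits. But $H$ is countable. A continuous homomorphism $G\to H$ therefore has open kernel, kills $L$ and $G_2$, and has cyclic image; it cannot extend $\tau$.
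\end{rem}

\section*{Appendix: Non-Uniform Lattices}

Let $G$ be $\sigma$-compact and $\Gamma<G$ a lattice. Given a Borel fundamental domain $\F$, define $\chi:G\to\Gamma$ by $g\chi(g)\in\F$. The lattice is \emph{square-integrable} if it is finitely generated and $\F$ can be chosen so that, for every $h\in G$, the word length of $\chi(h^{-1}g)$ is square-integrable over $g\in\F$. It is \emph{weakly cocompact} if the functions of mean zero in $L^2(G/\Gamma)$ contain no almost invariant vectors. Equivalently, there are a compact set $Q_0\se G$ and $\kappa>0$ with
\begin{equation}\label{eq_gap}
\Big\|u-\int_{G/\Gamma}u\Big\|\ \leq\ \kappa\sup_{h\in Q_0}\|hu-u\|\qquad(u\in L^2(G/\Gamma)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_non_uniform}]
Define $Y$ and $f_0$ using a domain $\F$ given by square-integrability. Cocompactness served only to prove~\eqref{eq_loc} and Lemma~\ref{lem_bounded}, so it suffices to establish these again.

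We have $f_0(g)=\chi(g)x_0$, and $d(\gamma x_0,x_0)$ is at most a constant times the word length of $\gamma$. Hence $\ell_{f_0}$ is finite everywhere. Being measurable, it is bounded on some set $E$ of positive measure. Being symmetric and subadditive, it is bounded on the identity neighbourhood $EE^{-1}$, and so on every compact set. This is~\eqref{eq_loc}.

Now fix a relatively compact Borel set $A\se\F$ of positive measure. The bound~\eqref{eq_double} holds for the average over $A\times A$, with $Q$ the closure of $A\gamma^{-1}A^{-1}$ and an extra factor $|A|^{-2}$. The proof of Lemma~\ref{lem_bounded}, with averages over $A$, then shows that the functions $u_f(g)=d(f(g),f_0(g))$ are bounded in $L^2(A)$ as $f$ ranges over $D(f_0)$. On the other hand, in $L^2(G/\Gamma)$,
$$\|hu_f-u_f\|\ \leq\ \ell_f(h)+\ell_{f_0}(h)\ \leq\ 2\sum_i\ell_{f_0}(h_i).$$
By~\eqref{eq_loc} and~\eqref{eq_gap}, $u_f$ stays at bounded distance from its mean. Restricting to $A$ shows that the means are bounded too. Thus $d(f,f_0)=\|u_f\|$ is bounded on $D(f_0)$.
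\end{proof}

\end{document}
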